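\documentclass[letterpaper,11pt]{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pP}{\#_p\mathsf{P}}
\newcommand{\pHom}{\#_p\textup{\textsc{Hom}}}
\newcommand{\pBip}{\#_p\textup{\textsc{Hom}}^{\mathrm{bip}}}
\newcommand{\pPin}{\#_p\textup{\textsc{PinHom}}}
\newcommand{\pSAT}{\#_p\textup{\textsc{Sat}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\is}{is}

\title{A Short Hardness Proof for Counting\\ Graph Homomorphisms Modulo a Prime}
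\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{Domino-Free Graphs and Beyond}

\begin{document}
\maketitle

\begin{abstract}
Lagodzinski, G\"obel, Casel, and Friedrich [ICALP'21] classified the complexity of counting, modulo a prime $p$, the homomorphisms to a fixed bipartite ($K_{3,3}\setminus\{e\}$, domino)-free graph $H$. Their proof is a long structural case analysis. Bulatov and Kazeminia [STOC'22] extended the classification to all graphs, using primitive positive definitions and the factorization theory of graph products.

We give a short, self-contained proof of both results. The gadgets are copies of $H\times H$ with a pinned diagonal and some added edges, and one application of inclusion--exclusion shows that a suitable choice of edges exists. The only structural input is a description of the automorphisms of $H\times H$ that fix the diagonal, which we read off from a metric on the vertices. For domino-free graphs the proof treats all primes alike and has no case distinction. One further argument for odd $p$ and one for $p=2$ give the general theorem.
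\end{abstract}

\section{Introduction}

Colourings, independent sets, and the configurations of many spin systems are homomorphisms to a fixed graph $H$. The complexity of the associated problems tends to be governed by simple properties of $H$. Hell and Ne\v{s}et\v{r}il~\cite{HN} showed this for the decision problem. For exact counting, Dyer and Greenhill~\cite{DG} proved that the problem is tractable if each component of $H$ is complete bipartite or reflexive complete, and $\#\mathsf{P}$-complete otherwise.

The problem $\pHom(H)$ asks for the number of homomorphisms modulo a prime $p$. Faben and Jerrum~\cite{FJ} observed that, if $H$ has an automorphism of order $p$, then $H$ can be replaced by the subgraph induced on its fixed points. One may therefore assume that $H$ is \emph{order $p$ reduced}, meaning that it has no such automorphism. They conjectured for $p=2$ that the criterion of Dyer and Greenhill then applies unchanged. This was confirmed for trees~\cite{FJ}, cactus graphs~\cite{GGR14}, square-free graphs~\cite{GGR16}, and $K_4$-minor-free graphs~\cite{FGRZ}. For arbitrary primes, trees were settled in~\cite{GLS} and square-free graphs in~\cite{KB19}. Lagodzinski, G\"obel, Casel, and Friedrich~\cite{LGCF} then treated bipartite ($K_{3,3}\setminus\{e\}$, domino)-free graphs, and Bulatov and Kazeminia~\cite{BK} treated all graphs.

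\subsection{Contribution}

The theorems below are known. Our contribution is their proof, which takes only two facts for granted: Cauchy's theorem on finite groups, and the $\pP$-completeness of counting the satisfying assignments of a CNF formula modulo $p$.

\paragraph{Hardness in Domino-Free Graphs}
A \emph{bip-graph} is a bipartite graph with designated left and right parts, and $\pBip(H)$ counts the part-preserving homomorphisms to $H$ modulo $p$. A bip-graph is \emph{order $p$ bip-reduced} if it has no part-preserving automorphism of order $p$. The \emph{domino} is $K_{3,3}$ with two disjoint edges removed.

\begin{theorem}\label{thm:main}
Let $p$ be a prime and let $H$ be an order $p$ bip-reduced bip-graph with no induced domino. If some component of $H$ is not complete bipartite, then $\pBip(H)$ is $\pP$-hard.
\end{theorem}

This contains the main theorem of Lagodzinski et al.~\cite[Theorem~1.3]{LGCF}, which also assumes that $H$ has no induced $K_{3,3}\setminus\{e\}$.

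\paragraph{Hardness in General Graphs}
The absence of dominoes is used only once, to rule out that the target is a product. Allowing products gives the theorem of Bulatov and Kazeminia.

\begin{theorem}\label{thm:general}
Let $p$ be a prime.
\begin{enumerate}
\item If $H$ is an order $p$ bip-reduced bip-graph with a component that is not complete bipartite, then $\pBip(H)$ is $\pP$-hard.
\item If $H$ is an order $p$ reduced graph with a component that is neither complete bipartite nor reflexive complete, then $\pHom(H)$ is $\pP$-hard.
\end{enumerate}
\end{theorem}

\paragraph{Quantum Graphs and Bipartization}
The other two headline results of~\cite{LGCF} come up along the way. Their Theorem~1.1 on quantum graphs follows from Proposition~\ref{prop:quantum}, and their Theorem~1.2 on bipartization follows from equation~\eqref{eq:double}.

\subsection{Technical Overview}

We may pin vertices of the input, and we may merge twins of $H$ into single vertices with non-zero weights in $\Z_p$. An extremal induced path on four vertices then extends to four vertex sets $A,C,B,D$ that form a blown-up path. Homomorphisms to such a path encode independent sets of bipartite graphs, and counting these is hard provided that all four sets carry non-zero weight.

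The difficulty is that these weights may vanish. We need a rooted gadget $J$ for which the weighted counts $Z(J;A)$ and $Z(J;B)$, with the root mapped into $A$ and into $B$, are \emph{both} non-zero. Their product counts homomorphisms from $J$ to $H\times H$. So we let $J$ be $H\times H$ itself, with the diagonal pinned and a set $F$ of edges added. The alternating sum of the products over all $F$ counts only automorphisms of $H\times H$ that fix the diagonal and send the root into $A\times B$. If $H$ is not a product, then the identity is the only one. Hence the sum is non-zero, and so is one of its terms.

To determine the automorphisms, we define a metric from the sizes of common neighbourhoods. It is additive over products, and the isometries in question can be computed directly.

\subsection{Related Literature}

The closest work is~\cite{BK}, and the overall plan is taken from there: find a blown-up path (their \emph{thick Z-graph}), and show that gadgets exist by counting homomorphisms to a power of $H$. Bulatov and Kazeminia carry this out for relational structures. They analyse the automorphisms of all powers of expansions of graphs, building on the factorization theory presented in~\cite{HIK}. They use this analysis to show that primitive positive definitions preserve modular complexity, and they give separate reductions for bipartite graphs, non-bipartite graphs, and graphs with loops. We need no relations other than edges, no primitive positive definitions, and no unique factorization theorem. For Theorem~\ref{thm:main} we use only the second power.

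Several other ingredients have a history. Isolating automorphisms by inclusion--exclusion goes back to Lov\'asz~\cite{Lov}. Pinning modulo $p$ was established in~\cite{GGR16,GLS}, and for bip-graphs in~\cite{LGCF}. Proposition~\ref{prop:bis} is due to G\"obel, Lagodzinski, and Seidel~\cite{GLS}, who generalized a reduction of Faben~\cite{Fab}; our proof condenses theirs. Lemma~\ref{lem:swap} is a special case of the known structure theory of products~\cite{McK,HIK,BK}; see also Wang~\cite{Wang} for the product of bip-graphs. Our metric plays the role of the Cartesian skeleton~\cite{HI}, and betweenness is a standard tool for factoring metric spaces, as in Tardif~\cite{Tar}.

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:pin} introduces pins and weights, and Section~\ref{sec:gadgets} shows which gadgets imply hardness. Section~\ref{sec:domino} finds these gadgets and proves Theorem~\ref{thm:main}. Section~\ref{sec:beyond} proves Theorem~\ref{thm:general}.

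\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}

Graphs are finite and have no parallel edges. Unless they are bipartite they may have loops, and this also applies to inputs. The parts of a bip-graph $H$ are $L(H)$ and $R(H)$. \emph{All maps between bip-graphs preserve parts}, and a \emph{non-edge} of a bip-graph is a non-adjacent pair from opposite parts. An isolated vertex counts as complete bipartite. We write $\hom(G,H)$ for the number of homomorphisms from $G$ to $H$. Note that an injective endomorphism of a finite graph is an automorphism.

The neighbourhood of $x$ is $\Gamma(x)$, and $\Lambda(x,y)=\Gamma(x)\cap\Gamma(y)$. Two distinct vertices are \emph{twins} if they have the same neighbourhood and, in a bip-graph, lie in the same part. Any permutation of a twin class is an automorphism. Hence \emph{in an order $p$ reduced graph or an order $p$ bip-reduced bip-graph, every twin class has fewer than $p$ vertices}.

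We call a bip-graph \emph{thin} if it is connected, has an edge, and has no twins. The single edge $K_2$ is the only thin complete bipartite graph. Every other thin bip-graph contains an induced path on four vertices, namely the beginning of a shortest path between the ends of a non-edge.

\paragraph{Products}
The product $G\times H$ of two bip-graphs has parts $L(G)\times L(H)$ and $R(G)\times R(H)$, and the neighbourhood of $(x,y)$ is $\Gamma(x)\times\Gamma(y)$. A homomorphism to $G\times H$ is a pair of homomorphisms to $G$ and to $H$. A product is thin if and only if both factors are. (For connectivity, note that two vertices in one part of a thin bip-graph are joined by walks of every large even length.) A thin bip-graph is \emph{indecomposable} if every way of writing it as $H_1\times H_2$ has a factor $K_2$. The \emph{diagonal} of $H\times H$ consists of the vertices $(x,x)$.

\paragraph{Pins and weights}
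A \emph{pinned} graph or bip-graph $J$ comes with prescribed images in $H$ for some of its vertices, which homomorphisms from $J$ must respect. A \emph{weighted} bip-graph $H$ comes with a function $w\colon V(H)\to\Z_p\setminus\{0\}$. The \emph{weight} of a homomorphism $\varphi\colon J\to H$ is the product of $w(\varphi(x))$ over the unpinned vertices $x$. We write $Z(J)\in\Z_p$ for the total weight of all homomorphisms. If $J$ has an unpinned \emph{root} $r$, then $Z(J;X)$ is the total weight of those with $\varphi(r)\in X$.

\subsection{Reductions}

The class $\pP$ consists of the functions in $\#\mathsf{P}$ taken modulo $p$. All reductions are polynomial-time Turing reductions. The problem $\pSAT$ of counting the satisfying assignments of a CNF formula modulo $p$ is $\pP$-complete, since the Cook--Levin reduction can be made parsimonious. We use two intermediate problems.

\begin{problem}
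\emph{Name.} $\pPin(H)$.
\emph{Parameter.} A prime $p$ and a (bip-)graph $H$.\\
\emph{Input.} A pinned (bip-)graph $J$.
\emph{Output.} $\hom(J,H)$ modulo $p$.
\end{problem}

\begin{problem}
\emph{Name.} $\pPin(H,w)$.
\emph{Parameter.} A prime $p$ and a weighted bip-graph $(H,w)$.\\
\emph{Input.} A pinned bip-graph $J$.
\emph{Output.} $Z(J)$.
\end{problem}

\section{Pinning and Quantum Graphs}\label{sec:pin}

Let $M$ be a set of vertices of $G$. Let $F$ range over the sets of pairs of distinct vertices of $M$, where in a bip-graph both vertices of a pair lie in the same part. Let $G/F$ be obtained by identifying the two vertices of each pair in $F$. By inclusion--exclusion,
\begin{equation}\label{eq:inj}
\bigl|\{\text{homomorphisms } G\to H \text{ that are injective on } M\}\bigr|=\sum_F(-1)^{|F|}\hom(G/F,H).
\end{equation}

\subsection{Pinning and Twins}

\begin{lemma}\label{lem:pin}
If $H$ is an order $p$ bip-reduced bip-graph, then $\pPin(H)$ reduces to $\pBip(H)$. If $H$ is an order $p$ reduced graph, then $\pPin(H)$ reduces to $\pHom(H)$.
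\end{lemma}

\begin{proof}
Given $J$, add a copy of $H$, identify each pinned vertex with its prescribed image in that copy, and forget the pins. Call the result $G$. The homomorphisms $J\to H$ correspond to the homomorphisms $G\to H$ that are the identity on the copy. A homomorphism $G\to H$ that is injective on the copy restricts to an automorphism, so it is, in a unique way, one of the former followed by an automorphism. For $M=V(H)$, the left side of~\eqref{eq:inj} is therefore $|\Aut(H)|\cdot\hom(J,H)$. The right side takes a constant number of oracle calls, and $p\nmid|\Aut(H)|$ by Cauchy's theorem.
\end{proof}

\begin{lemma}\label{lem:twins}
Let $H$ be a bip-graph whose twin classes have fewer than $p$ vertices, and suppose that some component is not complete bipartite. Then $H$ has a thin induced subgraph $\tilde H\not\cong K_2$ with weights $w$ such that $\pPin(\tilde H,w)$ reduces to $\pPin(H)$.
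\end{lemma}

\begin{proof}
Let $H_0$ be such a component. Keep one vertex from each twin class of $H_0$ and give it the size of its class as weight. The resulting graph $\tilde H$ is thin and not complete bipartite. Adjacency in $H_0$ depends only on twin classes, so $Z(J)\equiv\hom(J,H_0)\pmod p$ for every $J$ with pins in $\tilde H$.

This number is multiplicative over the components of $J$, so let $J$ be connected. If $J$ has a pin, then $\hom(J,H_0)=\hom(J,H)$. Otherwise, pin one vertex of $J$ in all possible ways within $H_0$ and add the results.
\end{proof}

\subsection{Quantum Graphs}

This subsection is not needed later. Here all graphs carry $k\ge0$ distinguished vertices, which homomorphisms must map to each other in order. A \emph{quantum graph} is a formal sum $\bar H=\sum_i c_iH_i$ of pairwise non-isomorphic graphs, and $\hom(G,\bar H)=\sum_i c_i\hom(G,H_i)$. Clearly $\pHom(\bar H)$ is tractable if every $\pHom(H_i)$ is. The converse uses a triangular system, as in~\cite{CCD,LGCF}.

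\begin{proposition}\label{prop:quantum}
If every $H_i$ is order $p$ reduced and no $c_i$ is divisible by $p$, then every $\pHom(H_i)$ reduces to $\pHom(\bar H)$.
\end{proposition}

\begin{proof}
Let $\odot$ glue two graphs along their distinguished vertices, so that $\hom(G\odot G',H_i)=\hom(G,H_i)\hom(G',H_i)$. Let $\inj$ count injective homomorphisms. For each $j$, equation~\eqref{eq:inj} with $M=V(H_j)$ gives
\[
\sum_F(-1)^{|F|}\hom\bigl(G\odot(H_j/F),\bar H\bigr)=\sum_i\inj(H_j,H_i)\cdot c_i\hom(G,H_i).
\]
Order the $H_i$ by $|V(H_i)|+|E(H_i)|$. The matrix $(\inj(H_j,H_i))$ is then triangular, and its diagonal entries $|\Aut(H_j)|$ are non-zero in $\Z_p$. So we can solve for every $\hom(G,H_i)$ modulo $p$.
\end{proof}

\section{Gadgets and Hardness}\label{sec:gadgets}

For a bip-graph $G$ and $\lambda,\mu\in\Z_p$, let
\[
\is_{\lambda,\mu}(G)=\sum_{I\text{ independent in }G}\lambda^{|I\cap L(G)|}\mu^{|I\cap R(G)|}.
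\]
To \emph{attach} a rooted graph to a vertex $v$ means to add a fresh copy of it and identify its root with $v$.

\begin{proposition}[\cite{GLS}]\label{prop:bis}
If $\lambda,\mu\ne0$, then computing $\is_{\lambda,\mu}$ is $\pP$-hard.
\end{proposition}

\begin{proof}
We first reduce $\pSAT$ to computing $\is_{-1,-1}$. For each variable, take a $6$-cycle with vertices $x,u,\bar x,\bar y,z,y$ in this order, where the literals $x,\bar x$ and the vertex $z$ are on the left. For each clause, add a right vertex adjacent to its literals. Fix the set of literals in $I$ and sum over the remaining vertices. A cycle contributes $0$ if neither literal is in $I$, since $u$ is then free. It contributes $0$ if both are, since $z$ is then free. If exactly one is, then it contributes $(-1)(1-1-1)=1$. A clause contributes $1$ if one of its literals is in $I$, and $1-1=0$ otherwise. The total is the number of satisfying assignments.

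Next we reduce $\is_{-1,-1}$ to $\is_{\lambda,\mu}$. Let $G_k$ be $K_{p+1,p+1}$ with a matching of size $k$ removed. Then
\[
\is_{\lambda,\mu}(G_k)=(1+\lambda)^{p+1}+(1+\mu)^{p+1}-1+k\lambda\mu,
\]
which vanishes for some $k\in\{1,\dots,p\}$. Each part of this $G_k$ has a vertex covered by the matching and a vertex not covered by it. Deleting one or the other gives values that differ by $\lambda\mu$. So each part has a vertex $v$ with $\theta=\is_{\lambda,\mu}(G_k-v)\neq0$. The independent sets of $G_k$ that avoid $v$ contribute $\theta$, and those that contain $v$ contribute $-\theta$. To each vertex of an input $G$, attach $G_k$ rooted at the vertex $v$ from the same part. The value of $\is_{\lambda,\mu}$ on the resulting graph is $\is_{-1,-1}(G)$ times a known non-zero factor.
\end{proof}

\begin{definition}
Let $H$ be a weighted bip-graph. A \emph{thick path} $(A,C,B,D)$ consists of disjoint sets $A,B\subseteq L(H)$ and $C,D\subseteq R(H)$ such that $x\in A\cup B$ and $y\in C\cup D$ are non-adjacent exactly when $x\in A$ and $y\in D$.

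A \emph{gadget for $(A,B)$} is a pinned bip-graph $J$ with an unpinned root such that every homomorphism $J\to H$ maps the root into $A\cup B$, and both $Z(J;A)$ and $Z(J;B)$ are non-zero. Gadgets for $(D,C)$ are defined in the same way.
\end{definition}

\begin{lemma}\label{lem:hard}
If $(H,w)$ has a thick path $(A,C,B,D)$ with gadgets $J$ for $(A,B)$ and $J'$ for $(D,C)$, then $\pPin(H,w)$ is $\pP$-hard.
\end{lemma}

\begin{proof}
Given a bip-graph $G$, form $G'$ by attaching $J$ to every left vertex and $J'$ to every right vertex. Group the homomorphisms $G'\to H$ by the set $I$ of vertices of $G$ that are sent into $A\cup D$. The only constraint imposed by the edges of $G$ is that $I$ is independent. Hence
\[
Z(G')=Z(J;B)^{|L(G)|}\,Z(J';C)^{|R(G)|}\cdot\is_{\lambda,\mu}(G),
\qquad \lambda=\frac{Z(J;A)}{Z(J;B)},\quad\mu=\frac{Z(J';D)}{Z(J';C)},
\]
and Proposition~\ref{prop:bis} applies.
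\end{proof}

\section{Hardness for Domino-Free Graphs}\label{sec:domino}

We find a thick path, determine the relevant automorphisms of $H\times H$, and then obtain the gadgets.

\subsection{Thick Paths}

\begin{lemma}\label{lem:path}
Let $H\not\cong K_2$ be thin. Among its induced paths $(a,c,b,d)$ with $a\in L(H)$, choose one that maximizes $|\Lambda(a,b)|+|\Lambda(c,d)|$. Define
\begin{align*}
S&=\{x:\Gamma(x)\supseteq\Lambda(a,b)\}, & A&=S\setminus\Gamma(d), & B&=S\cap\Gamma(d),\\
T&=\{y:\Gamma(y)\supseteq\Lambda(c,d)\}, & D&=T\setminus\Gamma(a), & C&=T\cap\Gamma(a).
\end{align*}
Then $(A,C,B,D)$ is a thick path with $(a,c,b,d)\in A\times C\times B\times D$, and
\begin{equation}\label{eq:extremal}
\Lambda(a',b')=\Lambda(a,b)\qquad\text{for all } a'\in A,\ b'\in B.
\end{equation}
\end{lemma}

\begin{proof}
The memberships are immediate. Since $c\in\Lambda(a,b)$ and $b\in\Lambda(c,d)$, the vertex $c$ is adjacent to all of $S$, and $b$ is adjacent to all of $T$. For $a'\in A$ and $b'\in B$, the path $(a',c,b',d)$ is therefore induced. As $\Lambda(a',b')\supseteq\Lambda(a,b)$, maximality gives~\eqref{eq:extremal}.

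We have $C\subseteq\Lambda(a,b)$, so $C$ is completely joined to $S$. Likewise, $B\subseteq\Lambda(c,d)$ is completely joined to $T$. If $a'\in A$ were adjacent to $d'\in D$, then $d'\in\Lambda(a',b)=\Lambda(a,b)\subseteq\Gamma(a)$, contrary to the definition of $D$.
\end{proof}

The construction is symmetric. Exchanging left and right reverses the path and exchanges $(A,B)$ with $(D,C)$. It will thus be enough to find a gadget for $(A,B)$.

\subsection{Automorphisms of the Square}

For vertices $x,x'$ in the same part of a thin bip-graph, put
\[
\ell(x,x')=\log\frac{|\Gamma(x)|\,|\Gamma(x')|}{|\Lambda(x,x')|^2}\in[0,\infty].
\]
As there are no twins, $\ell(x,x')=0$ only for $x=x'$. Let $\delta(x,x')$ be the minimum of $\sum_i\ell(x_{i-1},x_i)$ over all sequences $x=x_0,\dots,x_k=x'$ in that part. By connectivity this is finite, so $\delta$ is a metric on each part. Automorphisms preserve $\delta$.

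In a product of thin bip-graphs, $\ell$ is the sum of its values on the two coordinates. It follows that
\begin{equation}\label{eq:sum}
\delta\bigl((x,y),(x',y')\bigr)=\delta(x,x')+\delta(y,y').
\end{equation}
Indeed, projecting a sequence to its coordinates gives ``$\ge$'', and moving one coordinate at a time gives ``$\le$''.

Say that $v$ lies \emph{between} $u$ and $u'$ if $\delta(u,v)+\delta(v,u')=\delta(u,u')$. By~\eqref{eq:sum} and the triangle inequality, betweenness holds in a product if and only if it holds in both coordinates.

\begin{lemma}\label{lem:swap}
Let $H$ be thin and let $\sigma$ be an automorphism of $H\times H$ that fixes the diagonal pointwise. Then $H$ can be written as $H_1\times H_2$ in such a way that
\[
\sigma\bigl((x_1,x_2),(y_1,y_2)\bigr)=\bigl((x_1,y_2),(y_1,x_2)\bigr).
\]
\end{lemma}

\begin{proof}
Write $\sigma(x,y)=(f(x,y),g(x,y))$, so that $f(x,x)=g(x,x)=x$. Consider one part of $H$, and define
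\[
\alpha_y(x,x')=\delta\bigl(f(x,y),f(x',y)\bigr),\qquad
\beta_x(y,y')=\delta\bigl(f(x,y),f(x,y')\bigr).
\]
Both $(x',y)$ and $(x,y')$ lie between $(x,y)$ and $(x',y')$. The isometry $\sigma$ preserves betweenness, and hence so does its first coordinate $f$. Therefore
\[
\delta\bigl(f(x,y),f(x',y')\bigr)=\alpha_y(x,x')+\beta_{x'}(y,y')=\beta_x(y,y')+\alpha_{y'}(x,x').
\]
Thus $\alpha_y(x,x')-\alpha_{y'}(x,x')=\beta_x(y,y')-\beta_{x'}(y,y')$. Exchanging $x$ and $x'$ keeps the left side and negates the right side, so both sides vanish. The pseudometrics $\alpha=\alpha_y$ and $\beta=\beta_x$ therefore do not depend on their subscripts, and
\begin{equation}\label{eq:f}
\delta\bigl(f(x,y),f(x',y')\bigr)=\alpha(x,x')+\beta(y,y').
\end{equation}
Taking $y=x$ and $y'=x'$ shows that $\delta=\alpha+\beta$. Since $\sigma$ is an isometry, subtracting~\eqref{eq:f} from~\eqref{eq:sum} yields
\begin{equation}\label{eq:g}
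\delta\bigl(g(x,y),g(x',y')\bigr)=\beta(x,x')+\alpha(y,y').
\end{equation}
Put $x'=y'=f(x,y)$ in~\eqref{eq:f} and $x'=y'=g(x,y)$ in~\eqref{eq:g}. The left sides vanish, so
\[
\alpha(x,f(x,y))=\beta(y,f(x,y))=0,\qquad \beta(x,g(x,y))=\alpha(y,g(x,y))=0.
\]

Let $x_1$ and $x_2$ be the classes of $x$ under the equivalence relations $\alpha=0$ and $\beta=0$. The pair $(x_1,x_2)$ determines $x$, because $\delta=\alpha+\beta$. In these coordinates, the last display says that $f(x,y)=(x_1,y_2)$ and $g(x,y)=(y_1,x_2)$. In particular, every pair of classes occurs.

Do this for both parts, and let $H_i$ have the edges $x_iu_i$ for $xu\in E(H)$. Every edge of $H$ is then an edge of $H_1\times H_2$. Conversely, an edge of $H_1\times H_2$ joins $(x_1,y_2)=f(x,y)$ to $(u_1,v_2)=f(u,v)$ for some $xu,yv\in E(H)$. It is an edge of $H$ because $f$ is a homomorphism.
\end{proof}

Taking $H_2$ or $H_1$ to be $K_2$ gives the following.

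\begin{corollary}\label{cor:two}
If $H$ is thin and indecomposable, then an automorphism of $H\times H$ that fixes the diagonal pointwise is the identity or the swap $(x,y)\mapsto(y,x)$.
\end{corollary}

\begin{lemma}\label{lem:domino}
A thin bip-graph with no induced domino is indecomposable.
\end{lemma}

\begin{proof}
Suppose that it equals $H_1\times H_2$ and that neither factor is $K_2$. Each $H_i$ is thin, so it has an induced path $(a_i,c_i,b_i,d_i)$ starting on the left. Consider the left vertices $(b_1,b_2)$, $(a_1,b_2)$, $(b_1,a_2)$ and the right vertices $(c_1,c_2)$, $(d_1,c_2)$, $(c_1,d_2)$. The only non-edges among them are $(a_1,b_2)(d_1,c_2)$ and $(b_1,a_2)(c_1,d_2)$. So they induce a domino.
\end{proof}

\subsection{Existence of Gadgets}

For a set $F$ of non-edges of a bip-graph $K$, let $K+F$ be $K$ with these edges added.

\begin{lemma}\label{lem:sieve}
Let $K$ be a weighted thin bip-graph, let $\Delta,X\subseteq V(K)$, and let $r\in V(K)\setminus\Delta$. Let $m$ be the number of automorphisms of the unweighted graph $K$ that fix $\Delta$ pointwise and map $r$ into $X$. Let $z_F$ be the total weight of the homomorphisms $K+F\to K$ that map $r$ into $X$, where each vertex of $\Delta$ is pinned to itself. If $p\nmid m$, then $z_F\neq0$ for some $F$.
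\end{lemma}

\begin{proof}
An endomorphism $\sigma$ of $K$ is a homomorphism $K+F\to K$ exactly when it maps every pair in $F$ to an edge. Its contributions to $\sum_F(-1)^{|F|}z_F$ therefore cancel, unless it maps every non-edge to a non-edge. In that case, two vertices with the same image have the same neighbourhood. As $K$ has no twins, $\sigma$ is then injective and hence an automorphism. Conversely, every automorphism preserves non-edges.

An automorphism that fixes $\Delta$ permutes the other vertices, so its weight is $\prod_{v\notin\Delta}w(v)$. Thus
\[
\sum_F(-1)^{|F|}z_F=m\prod_{v\notin\Delta}w(v)\neq0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:gadget}
Let $H\not\cong K_2$ be thin and weighted, with $a,b,A,B$ as in Lemma~\ref{lem:path}. Let $m$ be the number of automorphisms of $H\times H$ that fix the diagonal pointwise and map $(a,b)$ into $A\times B$. If $p\nmid m$, then there is a gadget for $(A,B)$.
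\end{lemma}

\begin{proof}
Let $K=H\times H$, and give $(x,y)$ the weight $w(x)w(y)$. Let $J_F$ be $K+F$ with root $r=(a,b)$ and with each diagonal vertex $(x,x)$ pinned to $x$. The root is adjacent to $(u,u)$ for every $u\in\Lambda(a,b)$. So every homomorphism $J_F\to H$ maps it into $S=A\cup B$.

A pair of homomorphisms $J_F\to H$ is the same as a homomorphism $K+F\to K$ that fixes the diagonal, and the weights multiply. Apply Lemma~\ref{lem:sieve} with $\Delta$ the diagonal and $X=A\times B$. For some $F$ we obtain
\[
Z(J_F;A)\cdot Z(J_F;B)=z_F\neq0.\qedhere
\]
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:pin} and~\ref{lem:twins}, it suffices to show that $\pPin(\tilde H,w)$ is $\pP$-hard, where $\tilde H\not\cong K_2$ is a weighted thin induced subgraph of $H$. By Lemma~\ref{lem:domino}, $\tilde H$ is indecomposable. Take the thick path of Lemma~\ref{lem:path} in $\tilde H$. The swap sends $(a,b)$ to $(b,a)\notin A\times B$, so Corollary~\ref{cor:two} gives $m=1$ in Lemma~\ref{lem:gadget}. Hence there is a gadget for $(A,B)$ and, by symmetry, one for $(D,C)$. Lemma~\ref{lem:hard} completes the proof.
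\end{proof}

\section{Beyond Domino-Free Graphs}\label{sec:beyond}

If $H$ is a product, then further automorphisms of $H\times H$ fix the diagonal. They all have order two, so they are harmless for odd $p$. For $p=2$ we avoid them by squaring only one factor.

\begin{proposition}\label{prop:all}
For every prime $p$ and every weighted thin bip-graph $H\not\cong K_2$, the problem $\pPin(H,w)$ is $\pP$-hard.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:hard} and symmetry, it suffices to give a thick path and a gadget for its two left sets.

\emph{Case 1: $p$ is odd.} Take the thick path of Lemma~\ref{lem:path}. Let $\sigma$ be one of the $m$ automorphisms counted in Lemma~\ref{lem:gadget}, and let $\sigma(a,b)=(a',b')\in A\times B$. In the coordinates of Lemma~\ref{lem:swap}, we have $a'=(a_1,b_2)$ and $b'=(b_1,a_2)$. By~\eqref{eq:extremal}, the sets
\[
\Lambda(a,b')=\Lambda(a_1,b_1)\times\Gamma(a_2)\qquad\text{and}\qquad
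\Lambda(a',b)=\Lambda(a_1,b_1)\times\Gamma(b_2)
\]
are equal and non-empty. As $H_2$ is thin, $a_2=b_2$, so $\sigma$ fixes $(a,b)$.

Thus $m$ is the order of the group of automorphisms that fix the diagonal and $(a,b)$. By Lemma~\ref{lem:swap}, every element of this group has order at most two. Cauchy's theorem gives $p\nmid m$, and Lemma~\ref{lem:gadget} applies.

\emph{Case 2: $p=2$.} Now all weights equal $1$. Write $H=P\times Q$ with $P\not\cong K_2$ as small as possible, where $Q\cong K_2$ is allowed. Then $P$ is indecomposable. Apply Lemma~\ref{lem:path} to $P$. Choose an edge $st$ of $Q$ with $s$ on the left, and define in $Q$ the sets
\[
U=\{x:\Gamma(x)\supseteq\Gamma(s)\},\qquad W=\{y:\Gamma(y)\supseteq\Gamma(t)\}.
\]
For $x\in U$ and $y\in W$ we have $x\in\Gamma(t)\subseteq\Gamma(y)$. So $(A\times U,\,C\times W,\,B\times U,\,D\times W)$ is a thick path in $H$.

Let $K=P\times P\times Q$, let $\Delta$ consist of its vertices $(x,x,z)$, and let $r=(a,b,s)$ and $X=A\times B\times L(Q)$. Let $J_F$ be $K+F$ with root $r$ and with $(x,x,z)$ pinned to $(x,z)$. A homomorphism $J_F\to H$ is a pair of homomorphisms $\varphi$ to $P$ and $\psi$ to $Q$, each respecting its coordinate of the pins. The root is adjacent to $(u,u,v)$ for all $u\in\Lambda(a,b)$ and $v\in\Gamma(s)$, so $\varphi(r)\in A\cup B$ and $\psi(r)\in U$. Let $n_A$ and $n_B$ count the maps $\varphi$ with $\varphi(r)\in A$ and $\varphi(r)\in B$, and let $n_Q$ count the maps $\psi$. Then
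\[
Z(J_F;A\times U)=n_An_Q,\qquad Z(J_F;B\times U)=n_Bn_Q,\qquad z_F=n_An_Bn_Q .
\]
So $J_F$ is a gadget whenever $z_F\ne0$. By Lemma~\ref{lem:sieve}, it remains to show that the identity is the only automorphism $\sigma$ of $K$ that fixes $\Delta$ pointwise and maps $r$ into $X$.

Let $\sigma(x,y,z)=(x',y',z')$. As a function of $u$, the distance from $(x,y,z)$ to $(x,x,u)$ is minimal exactly at $u=z$, by~\eqref{eq:sum}. The distance from $(x',y',z')$ to $(x,x,u)$ is the same function, and it is minimal exactly at $u=z'$. Hence $z'=z$. The images of $(x,y,z)$ and $(x,y,u)$ are at distance $\delta(z,u)$, all of which is accounted for by the last coordinate. So $(x',y')$ does not depend on $z$, that is, $\sigma=\sigma'\times\mathrm{id}$.

The bijection $\sigma'$ fixes the diagonal of $P\times P$. It is an automorphism, as we see from the edges of $K$ whose last coordinate is $st$. By Corollary~\ref{cor:two}, it is the identity or the swap. The swap is excluded because $(b,a,s)\notin X$.
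\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The first statement follows from Lemmas~\ref{lem:pin} and~\ref{lem:twins} and Proposition~\ref{prop:all}.

For the second, we use the bipartization of~\cite{LGCF}. Let $H'$ be the bip-graph whose parts are two copies of $V(H)$, with $x$ on the left adjacent to $y$ on the right whenever $xy\in E(H)$. The part to which a vertex of a bip-graph is mapped is forced. So for every pinned bip-graph $J$,
\begin{equation}\label{eq:double}
\hom(J,H')=\hom(J,H),
\end{equation}
where on the right we forget the parts. Thus $\pPin(H')$ reduces to $\pPin(H)$, which reduces to $\pHom(H)$ by Lemma~\ref{lem:pin}. The twin classes of $H'$ are copies of those of $H$, so they have fewer than $p$ vertices.

Suppose that every component of $H'$ were complete bipartite. Then the ends of every walk of odd length in $H$ would be adjacent. Every bipartite component of $H$ would be complete bipartite. Every other component would be reflexive complete, since any two of its vertices, distinct or not, are joined by a walk of odd length. This contradicts the hypothesis. Lemma~\ref{lem:twins} and Proposition~\ref{prop:all} now show that $\pPin(H')$ is $\pP$-hard.
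\end{proof}

\end{document}
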